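\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Congruence of Submanifolds in Riemannian Geometry:\\ The Maximal Order of Contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Mathematics subject classification (MSC2020)}: 53A55, 53B25, 53C30

\begin{abstract}
We prove that contact of order $n+1$ decides the local congruence of submanifolds of an $n$-dimensional Riemannian manifold on a dense open set. This holds for every group of isometries and in every codimension. We also prove that a connected submanifold whose $n$-jets are all congruent is an open part of an orbit. Both orders are optimal for every $n\geq 2$. In Euclidean space, order $n+1$ is needed for curves, for hypersurfaces, and for surfaces in $\R^4$.
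\end{abstract}

%%%%%
\section{Introduction}
%%%%%

The subject of this paper is the local congruence of submanifolds under a group $G$ of isometries. The oldest results of this kind concern curves. Two Frenet curves in $\R^n$ are congruent when their curvatures agree as functions of arc length. Cartan extended this theory to submanifolds of homogeneous spaces by his method of moving frames, \cite{C}. His principle is that two submanifolds which can be brought into contact of sufficiently high order at each pair of corresponding points are congruent. The problem of turning this principle into theorems, and of finding the order required, was taken up by Griffiths, \cite{Gri}, Jensen, \cite{J}, and Green, \cite{Gre}. Later, Fels and Olver gave a general congruence criterion in terms of signature manifolds, \cite{FO}. A companion question asks when a submanifold whose jets are everywhere alike is an orbit. It is the extrinsic form of Singer's problem, \cite{S}, and was studied by Jensen, \cite{J}, and in Euclidean space by Console, \cite{Co}.

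Explicit orders are known in special situations. These include curves in various geometries, \cite{Gre,CFM}, parametrized holomorphic curves in Grassmannians, \cite{Gri,CD}, and homogeneous projective varieties, \cite{LR}. In the general theorems, however, the order is the stage at which a certain sequence of ranks stops changing. Counting dimensions bounds it by $\dim G+1$, which for the Euclidean group is quadratic in $n$. For submanifolds of dimension $p$, the count can be lowered to about $p+3n/2$ by using the estimate for chains of isotropy algebras that Gromov stated in connection with Singer's theorem, \cite{Gro}. As far as we know, the optimal bound has not been found, even for Euclidean space.

There are two reasons why the rank sequence can be long. The isotropy algebra of the jet may shrink slowly, and independent differential invariants may appear one at a time. Either process can last for about $n$ steps, and the counting arguments allow one to follow the other. Our method is infinitesimal. We replace the submanifold by a tube around it, and then use a second-order identity satisfied by the normal component of a Killing field. The identity shows that isotropy cannot prolong the rank sequence of a hypersurface beyond what its dimension allows. No classification of Lie algebras is used, and nothing is assumed about the ambient curvature.

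Our main result is that contact of order $n+1$ suffices in every $n$-dimensional Riemannian manifold, and that order $n$ does not suffice in $\R^n$. The theorem applies in particular to every homogeneous space $G/H$ with $H$ compact, and the bound does not involve $H$. For homogeneity the optimal order is $n$.

%%%%%
\section{Formulation of the problem and results}\label{sec:results}
%%%%%

Let $N$ be a Riemannian manifold of dimension $n\geq2$, and let $G$ be a Lie group acting on $N$ by isometries. The action need not be transitive. Manifolds and groups are smooth and second countable, and submanifolds are embedded. Fix $1\leq p\leq n-1$. We write $J^k$ for the manifold of $k$-jets of $p$-dimensional submanifolds of $N$, and $j^k_xM\in J^k$ for the jet of $M$ at $x$. Two submanifolds have \emph{contact of order $k$} at a point if their $k$-jets there are equal.

\begin{definition}\label{def:order}
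A homeomorphism $\varphi\colon M\to M'$ between $p$-dimensional submanifolds is a \emph{correspondence of order $k$} if for each $x\in M$ there is $g_x\in G$ with
\[
g_x\cdot j^k_xM=j^k_{\varphi(x)}M' .
\]
It is \emph{trivial at $x$} if some element of $G$ maps the germ $(M,x)$ onto the germ $(M',\varphi(x))$. The \emph{congruence order} of $(N,G,p)$ is the least $k$ such that every correspondence of order $k$ is trivial at all points of a dense open set.
\end{definition}

No continuity in $x$ is required of $g_x$. The jets are unparametrized, so $\varphi$ is not assumed to preserve the induced metrics. This distinguishes our problem from the one with fixed parameters treated in \cite{Ch,CD}. The problem we solve is this:
\begin{quote}
\emph{How large can the congruence order be in a Riemannian geometry of dimension $n$?}
\end{quote}

For example, take curves in the Euclidean plane. A correspondence of order 2 only matches points of equal curvature, and one exists between any two arcs on which the curvature increases strictly through the same interval. A correspondence of order 3 also matches the derivative of the curvature, and this forces congruence. The general answer is as follows.

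\begin{theorem}\label{thm:main}
The congruence order of $(N,G,p)$ is at most $n+1$. This bound is attained for every $n\geq2$. More precisely, for the Euclidean group of $\R^n$ the congruence order equals $n+1$ when $p=1$, when $p=n-1$, and when $(p,n)=(2,4)$.
\end{theorem}

\begin{theorem}\label{thm:homog}
Let $M\subset N$ be a connected submanifold whose $n$-jets all lie in one $G$-orbit. Then $M$ is an open subset of an orbit of a connected Lie subgroup of $G$. For every $n\geq 2$, this fails in $\R^n$ if $n$-jets are replaced by $(n-1)$-jets.
\end{theorem}

Both upper bounds come from a statement about Killing fields. We use the same letter for an element $X$ of the Lie algebra $\g$ of $G$ and for the Killing field that it generates. Along $M$ we write $X=X^\top+X^\perp$. For $x\in M$ and $k\geq0$, set
\begin{equation}\label{eq:Dk}
D_k(x)=\{X\in\g:\ X^\perp\text{ and its derivatives of order }\leq k\text{ vanish at }x\},
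\end{equation}
and put $D_{-1}(x)=\g$.

\begin{definition}
A point $x\in M$ is \emph{regular} if $\dim D_k$ is constant near $x$ for all $k\leq n+1$.
\end{definition}

These dimensions are upper semicontinuous, so the regular points form a dense open set $M_{\rm reg}$.

\begin{theorem}\label{thm:killing}
If $x$ is regular, then every $X\in D_n(x)$ is tangent to $M$ on a neighborhood of $x$. Near $x$ we have $D_n=D_{n+1}$, and this subspace of $\g$ is constant.
\end{theorem}

\begin{remark}
The dense open set in Definition \ref{def:order} is unavoidable in the smooth category. Consider two curves in $\R^3$ with curvature $1+s$ and with torsions $e^{-1/s^2}$ and $\operatorname{sign}(s)\,e^{-1/s^2}$. For the full Euclidean group, arc length defines a correspondence of every order, and it is not trivial at $s=0$.
\end{remark}

\begin{remark}
Without an invariant metric there is no bound in terms of $n$. Let $G$ act on the plane by $(x,u)\mapsto(x+a,u+b(x))$, where $b$ is a polynomial of degree at most $d$. The graphs $u=x^{d+2}$ and $u=2x^{d+2}$ admit the correspondence $x\mapsto x/2$ of order $d+1$. They are distinguished by the invariant $u^{(d+2)}$.
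\end{remark}

%%%%%
\section{The geometric setting}\label{sec:setting}
%%%%%

We first relate the spaces \eqref{eq:Dk} to the action on jets. In local coordinates, write $M$ as a graph $u=f(y)$, and write $X=\xi^i\partial_{y^i}+\eta^a\partial_{u^a}$. The section $X^\perp$ is represented by the characteristic $Q^a=\eta^a-\xi^i\partial_if^a$, regarded as a function of $y$. By the prolongation formula, \cite[Chapter 4]{O}, the field induced by $X$ on $J^k$ equals
\[
\sum_{a,\ |I|\leq k}(\partial^IQ^a)\,\frac{\partial}{\partial u^a_I}
\]
along $j^kM$, modulo vectors tangent to $j^kM$. Thus $X\in D_k(x)$ if and only if the induced field is tangent to $j^kM$ at $j^k_xM$. In particular, the map
\begin{equation}\label{eq:Phi}
\Phi_k\colon G\times M\to J^k,\qquad \Phi_k(g,x)=g\cdot j^k_xM,
\end{equation}
has rank $\dim G+p-\dim D_k(x)$ at $(g,x)$.

For $k\geq0$, evaluation at $x$ maps $D_k(x)$ into $T_xM$. Its kernel and image are
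\[
\h_k(x)=\{Y\in D_k(x):Y(x)=0\},\qquad W_k(x)=\{X(x):X\in D_k(x)\}.
\]
The first is the isotropy algebra of $j^k_xM$. The second consists of the directions in which the $G$-orbit of the $k$-jet is stationary. Both decrease with $k$. Let $\bn$ be the Levi-Civita connection of $N$. If $Y(x)=0$, we write $\dot Y$ for the skew endomorphism $v\mapsto\bn_vY$ of $T_xN$.

For $X\in D_{k-1}(x)$, the degree $k$ term in the Taylor expansion of $X^\perp$ at $x$ is a well-defined homogeneous polynomial on $T_xM$, with values in the normal space. We call it the \emph{symbol} $\sigma_k(X)$, and set
\[
S_k(x)=\sigma_k\bigl(D_{k-1}(x)\bigr)\cong D_{k-1}(x)/D_k(x).
\]
Part (i) of the next proposition is a form of the classical prolongation property of fundamental forms, \cite{GH}. Part (iii) is the usual stabilization argument, as in \cite{N,S}.

\begin{proposition}\label{prop:rec}
Let $x\in M$ and $v\in T_xM$.
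\begin{itemize}
\item[(i)] If $\dim D_k$ is constant near $x$, then $\partial_vS_{k+1}(x)\subset S_k(x)$.
\item[(ii)] If $k\geq1$ and $\dim\h_k$ is constant near $x$, then $\dot Yv\in W_{k-1}(x)$ for every $Y\in\h_k(x)$.
\item[(iii)] If $D_k=D_{k+1}$ near $x$, with constant dimension, then $D_k$ is a constant subspace of $\g$ near $x$. Its elements are tangent to $M$ near $x$.
\end{itemize}
\end{proposition}

\begin{proof}
When $\dim D_k$ is constant, $D_k$ is a smooth subbundle of $M\times\g$. Any $X\in D_k(x)$ therefore extends to a smooth family $X_y\in D_k(y)$. Let $X'\in\g$ be the derivative of this family at $x$ in the direction $v$. In local coordinates and a local normal frame, we have $(\partial^IX_y^\perp)(y)=0$ for $|I|\leq k$. Differentiating in $y$ gives
\begin{equation}\label{eq:rec}
(\partial^I{X'}^\perp)(x)=-(\partial_v\partial^IX^\perp)(x),\qquad |I|\leq k.
\end{equation}
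Hence $X'\in D_{k-1}(x)$ and $\sigma_k(X')=-\partial_v\sigma_{k+1}(X)$. This proves (i).

For (ii), extend $Y$ to a smooth family $Y_y\in\h_k(y)$. By \eqref{eq:rec}, $Y'\in D_{k-1}(x)$. Differentiating $Y_y(y)=0$ gives $\dot Yv=-Y'(x)\in W_{k-1}(x)$.

For (iii), equation \eqref{eq:rec} shows that derivatives of sections of $D_{k+1}$ lie in $D_k=D_{k+1}$. So this subbundle is parallel for the trivial connection, and is locally constant. Its elements belong to $D_0(y)$ for all $y$ near $x$.
\end{proof}

%%%%%
\section{The congruence problem}\label{sec:proof}
%%%%%

\subsection{The reduction to hypersurfaces}

The central step is the following assertion, which is proved in Sections \ref{sec:constraints}--\ref{sec:caseII}.

\begin{proposition}\label{prop:hyp}
If $M\subset N$ is a hypersurface, then $S_{n+1}=0$ on a dense open subset of $M$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:killing}]
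Let $x$ be a regular point of a submanifold $M$ of any codimension. By Proposition \ref{prop:rec}(iii), it is enough to show that $D_n=D_{n+1}$ near $x$. Suppose not. By regularity, there is then a smooth family $X_y\in D_n(y)$ with $\sigma_{n+1}(X_y)\neq0$, defined on a neighborhood $U$ of $x$.

Let $\Lambda$ be the unit normal bundle of $U$. After shrinking $U$, and for small $r>0$, the map
\[
\tau\colon\Lambda\to N,\qquad \tau(y,\eta)=\exp_y(r\eta),
\]
embeds $\Lambda$ as a hypersurface. By the Gauss lemma, a unit normal at $\tau(y,\eta)$ is $\gamma'(r)$, where $\gamma(t)=\exp_y(t\eta)$. For a Killing field $X$, the function $\la X,\gamma'\ra$ is constant along $\gamma$. So the normal component of $X$ along the tube, pulled back to $\Lambda$, is the function
\begin{equation}\label{eq:tube}
(y,\eta)\longmapsto\la X^\perp(y),\eta\ra .
\end{equation}

The points $(y,\eta)$ for which the polynomial $\la\sigma_{n+1}(X_y),\eta\ra$ is nonzero form a nonempty open subset of $\Lambda$. At such a point, the function \eqref{eq:tube} of the fixed field $X=X_y$ has zero $n$-jet and nonzero $(n+1)$-jet. Thus the tube has $S_{n+1}\neq0$ on a nonempty open set. This contradicts Proposition \ref{prop:hyp}.
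\end{proof}

\subsection{Constraints on the symbols}\label{sec:constraints}

Until the end of Section \ref{sec:caseII}, $M$ is a hypersurface. We choose a local unit normal $\nu$, and write $A=-\bn\nu$ for the shape operator. We identify $X^\perp$ with the function $H_X=\la X,\nu\ra$, so symbols are scalar polynomials.

Call a point $x$ \emph{generic} if the following conditions hold.
\begin{itemize}
\item The dimensions of $D_k$ and $\h_k$, for $k\leq n+1$, are constant near $x$.
\item The multiplicities of the principal curvatures are constant near $x$. The distinct principal curvatures $\kappa_\alpha$ and their eigenspaces $E_\alpha$ are then smooth near $x$.
\item Either every $\kappa_\alpha$ is constant near $x$, or some $d\kappa_\alpha$ is nonzero at $x$.
\end{itemize}
Generic points form a dense open set. We fix one of them, put $T=T_xM$, and drop $x$ from the notation.

In Appendix \ref{app:killing} we check that every Killing field satisfies
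\begin{equation}\label{eq:jacobi}
\Hess H_X(v,v)+\bigl(\kappa_\alpha^2+\la R(v,\nu)\nu,v\ra\bigr)H_X=-d\kappa_\alpha(X^\top)
\end{equation}
near $x$, for all unit vectors $v\in E_\alpha$. Here $R$ is the curvature tensor of $N$. What matters is that the right side does not depend on $v$.

\begin{proposition}\label{prop:scalar}
Let $P\in S_k$ with $k\geq2$.
\begin{itemize}
\item[(i)] For any unit vectors $v,w$ in the same eigenspace $E_\alpha$, we have $\partial_v^2P=\partial_w^2P$.
\item[(ii)] If $\kappa_\alpha$ is constant near $x$, then $\partial_v^2P=0$ for all $v\in E_\alpha$.
\end{itemize}
Moreover, $W_2\subset\ker d\kappa_\alpha$ for every $\alpha$.
\end{proposition}

\begin{proof}
Write $P=\sigma_k(X)$, take coordinates $y$ centered at $x$, and extend $v$ and $w$ to unit sections of $E_\alpha$. The left side of \eqref{eq:jacobi} is $\partial_v^2P(y)+O(|y|^{k-1})$, and $\partial_v^2P$ is homogeneous of degree $k-2$. Subtracting the equations for $v$ and $w$ gives (i). If $\kappa_\alpha$ is constant, the right side vanishes, which gives (ii). Finally, if $X\in D_2$, the left side of \eqref{eq:jacobi} vanishes at $x$, and so $d\kappa_\alpha(X(x))=0$.
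\end{proof}

Next we describe the symbols of isotropy elements. An endomorphism $B$ of $T$ acts on functions by $(Bf)(y)=df_y(By)$. In normal coordinates $(y,z)\in T\times\R\nu$ of $N$ at $x$, the hypersurface is a graph $z=f(y)$. Let $f_j$ be the degree $j$ term of the Taylor series of $f$, so that $f_2(y)=\frac12\la Ay,y\ra$.

\begin{proposition}\label{prop:iso}
Let $3\leq j\leq n+1$ and $Y\in\h_{j-1}$. Then $\dot Y$ preserves $T$ and each $E_\alpha$, and
\[
\sigma_j(Y)=-\dot Yf_j .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:rec}(ii), $\dot Y$ preserves $T$. Being skew, it annihilates $\nu$. A Killing field vanishing at $x$ is linear in normal coordinates, so $Y=(\dot Yy,0)$. Therefore
\[
H_Y=\frac{Y(z-f)}{|\operatorname{grad}(z-f)|}=-\frac{\dot Yf}{|\operatorname{grad}(z-f)|},
\]
and the denominator equals 1 at $x$. Since $H_Y=O(|y|^j)$ and $\dot Y$ preserves degrees, we get $\dot Yf_2=0$ and $\sigma_j(Y)=-\dot Yf_j$. The first equation says that $\dot Y$ commutes with $A$.
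\end{proof}

We will combine these constraints by means of a fact about polynomials, which is proved in Appendix \ref{app:poly}.

\begin{proposition}\label{prop:poly}
Let $T=F\oplus E_1\oplus\dots\oplus E_a$ be an orthogonal decomposition, with $a\geq0$ and $\dim E_i\geq2$. Let $\Delta_i$ be the Laplacian of $E_i$. Let $P\neq0$ be a homogeneous polynomial of degree $m>2a$ such that $\partial_v^2P=\partial_w^2P$ whenever $v,w$ are unit vectors in the same $E_i$. Then for each $0\leq j\leq m-a$ there is an operator $L$ of order $j$ such that $LP\neq0$, where $L$ is a product of derivatives along $F$ and of some of the $\Delta_i$.
\end{proposition}

\subsection{The two branches}

To prove Proposition \ref{prop:hyp}, suppose that at the generic point $x$ there is a symbol
\[
0\neq P\in S_{n+1}.
\]
There are two possibilities:
\begin{center}
{\bf I)} every $\kappa_\alpha$ is constant near $x$,\qquad\quad {\bf II)} some $d\kappa_\alpha$ is nonzero at $x$.
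\end{center}

Case {\bf I} is immediate. Use linear coordinates on $T$ given by an eigenbasis of $A$. By Proposition \ref{prop:scalar}(ii), $P$ has degree at most one in each of these $n-1$ coordinates. So it cannot have degree $n+1$.

\subsection{Case II}\label{sec:caseII}

Now Proposition \ref{prop:scalar} gives $\dim W_2\leq n-2$. The chain
\[
W_2\supset W_3\supset\dots\supset W_{n+1}
\]
has $n-1$ inclusions, so they cannot all be strict. Let $j$ be the least index with
\[
3\leq j\leq n+1,\qquad W_{j-1}=W_j .
\]
Every element of $D_{j-1}$ has the same value at $x$ as some element of $D_j$. Hence $D_{j-1}=D_j+\h_{j-1}$, and
\begin{equation}\label{eq:stall}
S_j=\sigma_j(\h_{j-1}).
\end{equation}

By Proposition \ref{prop:iso}, $\h_{j-1}$ preserves each eigenspace of $A$. Let $E_1,\dots,E_a$ be the eigenspaces on which it acts nontrivially, and let $F$ be the sum of the others. A nonzero skew endomorphism has rank at least two. By Proposition \ref{prop:rec}(ii), $W_{j-2}$ therefore meets each of $E_1,\dots,E_a$ in a subspace of dimension at least two. So
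\begin{equation}\label{eq:2a}
2a\leq\dim W_{j-2}\leq n-1 .
\end{equation}
We claim that
\begin{equation}\label{eq:count}
j\leq n+1-a .
\end{equation}
This is clear if $a=0$, so assume $a\geq1$. If $j=3$, then \eqref{eq:2a} gives $a\leq n-1-a\leq n-2$, which is \eqref{eq:count}. If $j\geq4$, the $j-4$ inclusions from $W_2$ to $W_{j-2}$ are strict, by the choice of $j$. Thus
\[
2a\leq\dim W_{j-2}\leq(n-2)-(j-4),
\]
and $j\leq n+2-2a\leq n+1-a$. This proves the claim.

By \eqref{eq:2a}, \eqref{eq:count} and Proposition \ref{prop:scalar}(i), we may apply Proposition \ref{prop:poly} to $P$ with $m=n+1$. We obtain an operator $L$ of order $j$ with $LP\neq0$. Choose a partial derivative $\partial^I$ of order $n+1-j$ such that
\begin{equation}\label{eq:nonzero}
L(\partial^IP)=\partial^I(LP)\neq0 .
\end{equation}
By Proposition \ref{prop:rec}(i), $\partial^IP\in S_j$. By \eqref{eq:stall} and Proposition \ref{prop:iso}, we have $\partial^IP=-\dot Yf_j$ for some $Y\in\h_{j-1}$.

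The endomorphism $\dot Y$ vanishes on $F$ and is skew on each $E_i$. As an operator on polynomials it therefore commutes with derivatives along $F$ and with each $\Delta_i$, and hence with $L$. Since $Lf_j$ is a constant,
\[
L(\partial^IP)=-L\dot Yf_j=-\dot Y(Lf_j)=0 .
\]
This contradicts \eqref{eq:nonzero}. Proposition \ref{prop:hyp} is proved, and with it Theorem \ref{thm:killing}. \qed

\subsection{From Killing fields to congruences}

Once the ranks are known to stabilize, congruence follows by the classical argument, \cite{FO,J}. We include it in the form that we need.

\begin{proposition}\label{prop:local}
Every point of $G\times M_{\rm reg}$ has an open neighborhood $\mathcal U$ with the following property. Let $M'$ be a $p$-dimensional submanifold with $j^{n+1}M'\subset\Phi_{n+1}(\mathcal U)$, and suppose that $j^{n+1}_{x'}M'=\Phi_{n+1}(g,x)$ with $(g,x)\in\mathcal U$. Then $g$ maps the germ $(M,x)$ onto $(M',x')$.
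\end{proposition}

\begin{proof}
Let $\pi\colon J^{n+1}\to J^n$ be the projection. By Theorem \ref{thm:killing}, the maps $\Phi_{n+1}$ and $\Phi_n=\pi\circ\Phi_{n+1}$ of \eqref{eq:Phi} have the same locally constant rank on $G\times M_{\rm reg}$. By the rank theorem we can choose $\mathcal U$ so that $\Sigma=\Phi_{n+1}(\mathcal U)$ is an embedded submanifold and $\pi|_\Sigma$ is an embedding.

A jet $\zeta=j^{n+1}_yM_1$ determines a $p$-plane at $\pi(\zeta)$, namely the tangent plane of $j^nM_1$. This plane depends only on $\zeta$, and it depends smoothly. For $\zeta\in\Sigma$ it is tangent to $\pi(\Sigma)$, because we may take for $M_1$ a translate of a piece of $M$. We thus have a smooth field of $p$-planes on $\pi(\Sigma)$.

Near $j^n_{x'}M'$, both $j^nM'$ and $j^n(gM)$ are $p$-dimensional integral manifolds of this field. A field of $p$-planes has at most one germ of such a manifold through a point. The two germs therefore coincide, and so do their projections to $N$.
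\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $\varphi\colon M\to M'$ be a correspondence of order $n+1$. Cover $G\times M_{\rm reg}$ by countably many compact sets $C_i$, each contained in a neighborhood given by Proposition \ref{prop:local}. The sets
\[
K_i=\bigl\{x:\ \Phi_{n+1}(g,x)=j^{n+1}_{\varphi(x)}M'\text{ for some }g\text{ with }(g,x)\in C_i\bigr\}
\]
are compact and cover $M_{\rm reg}$. By Baire's theorem, the union of their interiors $V_i$ is dense in $M$. Proposition \ref{prop:local}, applied to the open subset $\varphi(V_i)$ of $M'$, shows that $\varphi$ is trivial at every point of $V_i$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:homog}]
Orbits of a Lie group action are weakly embedded submanifolds. So $j^nM$ is everywhere tangent to the orbit that contains it. By Section \ref{sec:setting}, this means that $W_n(x)=T_xM$ for all $x$. The isotropy algebras $\h_n(x)$ are conjugate, so $\dim D_n=p+\dim\h_n$ is constant.

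Thus $D_n$ is a smooth map from $M$ to a Grassmannian of $\g$. By Theorem \ref{thm:killing} its differential vanishes on a dense set, and so $D_n$ is constant. It is then exactly the set of elements of $\g$ that are tangent to all of $M$, which is a subalgebra. The values of this subalgebra span every $T_xM$. Hence the connected manifold $M$ is open in an orbit of the corresponding connected subgroup.
\end{proof}

%%%%%
\section{Submanifolds of maximal order}\label{sec:examples}
%%%%%

It remains to show that the bounds are attained. Here $N=\R^n$ and $G$ is the Euclidean group. In each of the three cases of Theorem \ref{thm:main} we exhibit a correspondence of order $n$ that is nowhere trivial.

\subsection{Curves}\label{sec:curves}

For $c=1,2$, let $\gamma_c$ be a unit speed curve in $\R^n$ with Frenet curvatures
\[
k_1=\dots=k_{n-2}=1,\qquad k_{n-1}(s)=1+cs,\qquad |cs|<\varepsilon,
\]
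where $\varepsilon$ is small. The components of $\gamma_c^{(l)}$ in the Frenet frame are universal polynomials in the derivatives $k_i^{(b)}$ with $i+b\leq l-1$. For $l\leq n$, no derivative of $k_{n-1}$ occurs.

Let $g_s$ be the motion carrying the Frenet frame of $\gamma_1$ at $s$ to that of $\gamma_2$ at $s/2$. Then
\begin{equation}\label{eq:curves}
g_s\gamma_1(s+t)-\gamma_2(s/2+t)=O(|t|^{n+1}).
\end{equation}
So $\gamma_1(s)\mapsto\gamma_2(s/2)$ is a correspondence of order $n$. It is nowhere trivial, because $|k_{n-1}'|=c$ is invariant under congruence.

For $l\leq n-1$, the curvature $k_{n-1}$ does not occur at all. Thus all $(n-1)$-jets of $\gamma_1$ are congruent, although $\gamma_1$ is not part of an orbit. This completes the proof of Theorem \ref{thm:homog}.

\subsection{Hypersurfaces}\label{sec:tubes}

The case $n=2$ has just been treated, so let $n\geq3$. Let $M_c$ be the tube of small radius $r<1/2$ about $\gamma_c$. Define $\varphi\colon M_1\to M_2$ to be $g_s$ on the normal sphere at $\gamma_1(s)$.

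Fix $s$, and fix a point $z_0$ of the normal sphere at $\gamma_2(s/2)$. Near $z_0$, the distance functions $\delta_1$ and $\delta_2$ to the curves $g_s\gamma_1$ and $\gamma_2$ are smooth submersions. On either curve, the point nearest to $z$ has parameter $t=O(|z-z_0|)$ in \eqref{eq:curves}. The triangle inequality then gives
\[
\delta_1(z)-\delta_2(z)=O(|z-z_0|^{n+1}).
\]
Hence the level sets $g_sM_1$ and $M_2$ have contact of order $n$ at $z_0$, and $\varphi$ is a correspondence of order $n$.

For the inward normal, $M_c$ has the principal curvature $1/r$ with multiplicity $n-2$. The remaining principal curvature has absolute value at most $1/(1-r)<1/r$. So $\gamma_c$ is recovered from $M_c$ as the focal set of the principal curvature of largest absolute value. A congruence between germs of the tubes would therefore give one between germs of the curves. Thus $\varphi$ is nowhere trivial.

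\subsection{Surfaces in four-space}

Let $(w,t)$ range over a small disc about $(1,1)$, and put $u=\tan w$. For $c=1,2$, define one-forms $\omega^i$ and $\omega_{ij}=-\omega_{ji}$ by
\begin{gather*}
\omega^1=\frac{\cos w}{c}\,dt,\qquad \omega^2=dw+\frac tc\,dt,\qquad \omega^3=\omega^4=0,\qquad \omega_{12}=\omega_{34}=u\,\omega^1,\\
\omega_{13}=\omega^1,\qquad \omega_{23}=2\omega^2,\qquad \omega_{14}=-\omega^2,\qquad \omega_{24}=-\omega^1 .
\end{gather*}
With $\Omega=\omega^1\wedge\omega^2$, we have $d\omega^1=u\,\Omega$, $d\omega^2=0$ and $d(u\,\omega^1)=-\Omega$. Substitution shows that the structure equations
\[
d\omega^i=\sum_j\omega^j\wedge\omega_{ji},\qquad d\omega_{ij}=\sum_k\omega_{ik}\wedge\omega_{kj}
\]
hold. The forms therefore belong to an adapted orthonormal frame $e_1,\dots,e_4$ along a surface $M_c\subset\R^4$. The tangent vectors of this frame are
\[
e_1=\frac{c\,\partial_t-t\,\partial_w}{\cos w},\qquad e_2=\partial_w .
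\]

The 4-jet of a Euclidean submanifold is determined, up to a motion, by its second fundamental form $\II$ together with $\nabla\II$ and $\nabla^2\II$. In our frame, the components of these tensors are universal polynomials in $u$, $e_1u$ and $e_2u$. As functions of $(w,t)$, these three quantities do not depend on $c$. So the identity map in the coordinates $(w,t)$ is a correspondence of order 4 from $M_1$ to $M_2$.

On the other hand, $\II$ determines the frame up to signs. Indeed, $e_3$ is the direction of the mean curvature vector, and $e_1,e_2$ are eigenvectors of its shape operator, with eigenvalues 1 and 2. Hence
\[
w=\arctan|\omega_{12}(e_1)|,\qquad t=|e_1w|\cos w,\qquad c=|e_1t|\cos w
\]
are successively seen to be invariant under congruence. No germ of $M_1$ is congruent to a germ of $M_2$. This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
For every $p$, the Euclidean congruence order is at least $\max(p,n-p)+2$. To see this, first take the hypersurfaces above in $\R^{p+1}\subset\R^n$. They correspond to order $p+1$, and a congruence of germs would preserve their affine span $\R^{p+1}$. Next take the cylinders $\gamma_c\times\R^{p-1}$ over the curves of Section \ref{sec:curves} in $\R^{n-p+1}$. They correspond to order $n-p+1$, and a congruence of germs would preserve the kernel $\R^{p-1}$ of $\II$. In both cases a congruence is impossible by what we have shown. Theorem \ref{thm:main} determines the maximum over $p$ exactly. We do not determine the individual values for $2\leq p\leq n-2$ when $n\geq5$.
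\end{remark}

\appendix

%%%%%
\section{Killing fields along a hypersurface}\label{app:killing}
%%%%%

Equation \eqref{eq:jacobi} is a consequence of the standard first variation formula for the shape operator. Here is a direct derivation. We use $R(a,b)=[\bn_a,\bn_b]-\bn_{[a,b]}$, and write $\nabla$ for the connection of $M$, so that $\bn_ab=\nabla_ab+\la Aa,b\ra\nu$.

Let $X$ be a Killing field, and put $H=H_X$. The endomorphism $B=\bn X$ is skew and satisfies $(\bn_vB)v=R(v,X)v$. For $v$ tangent to $M$ we have
\[
dH(v)=\la Bv,\nu\ra-\la X,Av\ra .
\]
Differentiate this along the geodesic of $M$ with initial velocity $v$. Since $\la B\nu,\nu\ra=0$, we get
\[
\Hess H(v,v)=\la R(v,X)v,\nu\ra-2\la Bv,Av\ra-\la X^\top,(\nabla_vA)v\ra-H|Av|^2 .
\]
The Codazzi equation reads
\[
\la R(v,X^\top)v,\nu\ra=\la(\nabla_vA)X^\top,v\ra-\la(\nabla_{X^\top}A)v,v\ra .
\]
Substituting $X=X^\top+H\nu$ and using the symmetry of $\nabla_vA$, we obtain
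\[
\Hess H(v,v)+\bigl(|Av|^2+\la R(v,\nu)\nu,v\ra\bigr)H=-2\la Bv,Av\ra-\la(\nabla_{X^\top}A)v,v\ra .
\]
Now let $v\in E_\alpha$ be a unit vector. Then $\la Bv,Av\ra=\kappa_\alpha\la Bv,v\ra=0$. Extending $v$ to a unit section of $E_\alpha$ and differentiating $Av=\kappa_\alpha v$ gives $\la(\nabla_{X^\top}A)v,v\ra=d\kappa_\alpha(X^\top)$. This proves \eqref{eq:jacobi}.

%%%%%
\section{Proof of Proposition \ref{prop:poly}}\label{app:poly}
%%%%%

Suppose that a polynomial $Q$ on a Euclidean space of dimension at least two satisfies $\partial_k\partial_lQ=\lambda\,\delta_{kl}$ in orthonormal coordinates. Given $l$, choose $k\neq l$. Then $\partial_l\lambda=\partial_k(\partial_k\partial_lQ)=0$. So $\lambda$ is constant, and $Q$ is a linear combination of $1$, the coordinates, and the squared norm.

By polarization, $P$ satisfies this condition in the variables of each $E_i$. Hence $P$ is a linear combination of the linearly independent products
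\begin{equation}\label{eq:basis}
\mu\,q_1\cdots q_a .
\end{equation}
Here $\mu$ is a monomial in the coordinates of $F$, and $q_i$ is either $1$, a coordinate of $E_i$, or the squared norm of $E_i$.

Choose a product \eqref{eq:basis} that occurs in $P$. Let $d=\deg\mu$, and suppose that $s$ of the $q_i$ are linear and $t$ are quadratic. Then
\[
d\geq m-2a\geq1,\qquad d+2t=m-s\geq m-a\geq j .
\]
Put $t'=\min(t,\lfloor j/2\rfloor)$ and $d'=j-2t'\geq0$. If $t'=t$, then $d'\leq d$ by the second inequality. Otherwise $d'\leq1\leq d$. So we can choose a monomial $\mu'$ of degree $d'$ that divides $\mu$, and a set $\mathcal I$ of $t'$ indices $i$ for which $q_i$ is quadratic. The operator
\[
L=\mu'(\partial)\prod_{i\in\mathcal I}\Delta_i
\]
has order $j$.

A product of the form \eqref{eq:basis} is killed by $L$ unless its monomial is divisible by $\mu'$ and its factors $q_i$, $i\in\mathcal I$, are quadratic. In that case, up to a nonzero constant, $L$ divides it by $\mu'\prod_{i\in\mathcal I}q_i$. Distinct surviving products thus have linearly independent images. The chosen product survives, and so $LP\neq0$. \qed

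\end{document}
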